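\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\ct}{\operatorname{ct}}

\journal{}

\begin{document}

\begin{frontmatter}

\title{Borel reducibility and linearization of H\"older($\alpha$) embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a separable Banach space $X$, let $E(X;p)=X^\N/\ell_p(X)$, and let $F(X;p)$ be its restriction to a product of increasing finite sets with dense union. We decide when $F(L_r;p)\le_B E(Y;q)$, for every separable Banach lattice $Y$ and all $p,q,r\in[1,\infty)$. For $r>2$ this happens exactly when $p\le q$ and $\ell_{rq/p}$ is finitely representable in $\ell_q(Y)$. The reason is a linearization theorem: for $r>2$ and $\alpha\le 1$, the space $L_r$ finitely H\"older($\alpha$) embeds into a Banach lattice if and only if $\ell_{r/\alpha}$ is finitely representable in it. We obtain the whole reducibility order on the relations $F(L_r;p)$, and we answer a question of Naor and Schechtman on the uniqueness of H\"older exponents.
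\end{abstract}

\end{frontmatter}

\section{Introduction}

Given equivalence relations $E$ and $F$ on Polish spaces, one calls $E$ {\it Borel reducible} to $F$, and writes $E\le_B F$, when some Borel map $\theta$ between the underlying spaces satisfies
$$x\mathrel{E}y\iff\theta(x)\mathrel{F}\theta(y).$$
Reducibility in both directions is written $E\sim_B F$. A general reference is \cite{gao}.

Dougherty and Hjorth \cite{DH} showed that the relations $\R^\N/\ell_p$ increase strictly with $p\ge1$. Ding \cite{ding1} replaced the scalars by a separable Banach space $X$ and studied $E(X;p)=X^\N/\ell_p(X)$. In \cite{ding2} he introduced its finite version $F(X;p)$, and proved that $F(X;p)\le_B E(Y;q)$ holds precisely when the finite subsets of $X$ admit H\"older($p/q$) embeddings into $\ell_q(Y)$ with a common constant. For $X=L_r$ with $r\le2$, the theory of type decides which exponents are possible. For $r>2$, the restrictions that \cite{ding1} draws from type and cotype do not match the known reductions, and the classification was left open.

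The missing geometric information was unavailable even for the target $L_q$. Mendel and Naor \cite{MN1} found a H\"older($r/q$) embedding of $L_r$ into $L_q$ for $r\le q$. When $2<r<q$, the metric $X_p$ inequalities of Naor and Schechtman \cite{NS}, in the sharp form due to Naor \cite{naor}, show that no larger exponent works. Naor and Schechtman asked in \cite[Section 1]{NS} whether, for $2<r\le q$, no smaller exponent works either. Lipschitz embeddings can be reduced to linear ones \cite{ribe,HM}, but H\"older maps need not be differentiable anywhere, and it is remarked in \cite{NS} that such a reduction seems impossible for them.

In this paper we find such a reduction and use it, through Ding's criterion, to solve the classification problem. Let $r>2$ and $0<\alpha\le1$. Let $Y$ be a separable Banach lattice, or any Banach space whose unit ball embeds uniformly into a Hilbert space. Theorem~\ref{linear} says that
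$$\begin{array}{c}L_r\text{ finitely H\"older($\alpha$) embeds into }Y\\ \iff\ \ell_{r/\alpha}\text{ is finitely representable in }Y.\end{array}$$
Theorem~\ref{borel} then determines, for every separable Banach lattice $Y$, which $F(L_r;p)$ are reducible to $E(Y;q)$. For example, when $r>2$,
$$F(L_r;p)\le_B F(L_s;q)\iff p\le q\ \text{ and }\ \Big(\frac rp\in\Big\{1,\frac sq\Big\}\ \text{ or }\ 1<\frac rp<\frac sq\Big).$$
The case $Y=L_q$ of the linearization theorem answers the question of Naor and Schechtman. For other lattices the admissible exponents can form any nonempty compact subset of $(0,1]$.

Following the principle of \cite{ding2}, we examine an embedding only on finite sets, which here are discrete tori. That $\ell_r$ is incompatible with Hilbert space for $r>2$ is due to Johnson and Randrianarivony \cite{JR}; we use this in the form given by metric cotype \cite{MN2}. Transferring Hilbert space inequalities to bounded maps by a uniform embedding of the ball is also a known device, see e.g.\ \cite{ozawa}. The new step is to apply it to the {\it differences} of the embedding, which are bounded although the embedding is not. The mixed second differences then become negligible, so the embedding is almost affine on a large cube. Krivine's method \cite{krivine,lemberg} turns such cubes into copies of $\ell_{r/\alpha}^k$.

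\section{Finitely H\"older($\alpha$) embeddability and finite representability}

Banach spaces are real, $B_Y$ is the closed unit ball of $Y$, and $L_r=L_r[0,1]$. The exponents $p,q,r,s$ range over $[1,\infty)$.

\begin{definition}
Let $X$ be a separable Banach space. Two sequences $x,y\in X^\N$ are $E(X;p)$-equivalent when $\sum_n\|x(n)-y(n)\|^p<\infty$. The relation $F(X;p)$ is the restriction of $E(X;p)$ to $\prod_nF_n$, where $(F_n)$ is an increasing sequence of nonempty finite sets with dense union in $X$.
\end{definition}

Up to $\sim_B$, the choice of $(F_n)$ does not matter \cite[Lemma 3.2]{ding2}.

\begin{definition}
Let $\alpha>0$. A map $T$ from a subset of $X$ into $Y$ is a {\it H\"older($\alpha$) embedding} with constant $A\ge1$ if
$$A^{-1}\|x-x'\|^\alpha\le\|Tx-Tx'\|\le A\|x-x'\|^\alpha$$
throughout its domain. If, for some $A$, every finite subset of $X$ admits such a map, then $X$ {\it finitely H\"older($\alpha$) embeds} into $Y$.
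\end{definition}

\begin{theorem}[Ding {\cite[Corollary 4.7]{ding2}}]\label{ding}
For separable Banach spaces $X$ and $Y$, each of the statements $F(X;p)\le_B E(Y;q)$ and $F(X;p)\le_B F(Y;q)$ holds if and only if $X$ finitely H\"older($p/q$) embeds into $\ell_q(Y)$.
\end{theorem}

The statement in \cite{ding2} concerns metric spaces with a chain condition, and its H\"older estimates are required only below a fixed distance. In a Banach space, line segments give the chain condition and dilations remove the restriction on distances.

Write $K(Y)$ for the set of $u\in[1,\infty)$ such that $\ell_u$ is finitely representable in $Y$, that is, $Y$ contains $\ell_u^k$ with distortion $1+\varepsilon$ for all $k$ and $\varepsilon>0$. If $u\in K(Y)$, then $L_u$ finitely H\"older($1$) embeds into $Y$. Let $\tp(Y)$ be the supremum of the Rademacher types of $Y$, and $\ct(Y)$ the infimum of its cotypes. We use the following facts, in which $X$ and $Y$ are infinite dimensional.

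\begin{enumerate}
\item[(F1)] If $Y$ contains the spaces $\ell_u^k$ with bounded distortion, then $u\in K(Y)$ \cite{krivine}.
\item[(F2)] We have $\tp(Y)\in K(Y)\subseteq[\tp(Y),\ct(Y)]$. If $\ct(Y)<\infty$, then $\ct(Y)\in K(Y)$. Otherwise $Y$ contains every $\ell_\infty^k$ almost isometrically, so $K(Y)=[1,\infty)$ \cite{MP}.
\item[(F3)] For $1\le r\le u<\infty$, there is a H\"older($r/u$) embedding of $L_r$ into $L_u$ \cite[Remark 5.10]{MN1}.
\item[(F4)] If $X$ finitely H\"older($\alpha$) embeds into $Y$, then $\alpha\le1$ and $\alpha\tp(Y)\le\tp(X)$ \cite[Theorem 1.3]{ding1}.
\end{enumerate}

Our hypothesis on the target will be the following condition.

\medskip
$({\rm ball})$ {\it There is an injection $\Phi$ of $B_Y$ into a Hilbert space such that $\Phi$ and $\Phi^{-1}$ are uniformly continuous.}
\medskip

The unit sphere of a separable infinite dimensional Banach lattice of finite cotype is uniformly homeomorphic to that of $\ell_2$, by theorems of Odell and Schlumprecht \cite{OS} and Chaatit \cite{chaatit}; see also \cite[Chapter 9]{BL}. Extending radially, we see that these lattices satisfy $({\rm ball})$. So do the noncommutative $L_q$ spaces \cite{raynaud2}, and the condition passes to subspaces.

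\section{Almost affine cubes}

For an integer $m\ge2$, put $n=m^2$ and $G_m=(\mathbb Z/2m\mathbb Z)^n$. If $f$ maps $G_m$ into a Banach space, its differences along half periods are
$$\partial_jf(x)=f(x+me_j)-f(x)\qquad(1\le j\le n).$$
In expectations, $x\in G_m$, $j\in\{1,\dots,n\}$ and $\zeta\in\{-1,0,1\}^n$ are independent and uniformly distributed. We call $f$ {\it $\delta$-slow} if $\|f(x+\zeta)-f(x)\|\le\delta$ for all $x$ and $\zeta$.

The first lemma is the Hilbert space case of the metric cotype inequality \cite{MN2}. We include the computation.

\begin{lemma}\label{hilbert}
If $H$ is a Hilbert space and $g:G_m\to H$, then
$$\Ex_{x,j}\|\partial_jg(x)\|^2\le4\,\Ex_{x,\zeta}\|g(x+\zeta)-g(x)\|^2.$$
\end{lemma}

{\bf Proof.} By Parseval's identity it is enough to check the inequality for a character $g(x)=\exp(\pi i\langle\xi,x\rangle/m)$, where $\xi\in G_m$. Suppose that exactly $l$ coordinates of $\xi$ are odd. The left side equals $4l/n$, while
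$$\Ex_{x,\zeta}|g(x+\zeta)-g(x)|^2=2-2\prod_{j=1}^n\frac{1+2\cos(\pi\xi_j/m)}3.$$
Every factor has absolute value at most $1$. If $\xi_j$ is odd, then $\cos(\pi\xi_j/m)\le\cos(\pi/m)\le1-2/n$, so the factor lies in $[-1/3,1-4/(3n)]$ and has absolute value at most $1-1/n$. The product is therefore at most $e^{-l/n}\le1-l/(2n)$, and the displayed expectation is at least $l/n$. \hfill$\Box$

\begin{lemma}\label{bounded}
Suppose that $Y$ satisfies $({\rm ball})$. For each $\gamma>0$ there is $\delta>0$ such that, for all $m$ and all $\delta$-slow maps $v:G_m\to B_Y$,
$$\Ex_{x,j}\|\partial_jv(x)\|\le\gamma.$$
\end{lemma}

{\bf Proof.} Choose $c>0$ such that $\|y-y'\|>\gamma/2$ implies $\|\Phi y-\Phi y'\|\ge c$. As $B_Y$ has diameter at most $2$,
$$\|y-y'\|\le\gamma/2+2c^{-2}\|\Phi y-\Phi y'\|^2\qquad(y,y'\in B_Y).$$
Next choose $\delta$ such that $\|y-y'\|\le\delta$ implies $\|\Phi y-\Phi y'\|^2\le c^2\gamma/16$. Lemma~\ref{hilbert}, applied to $\Phi\circ v$, gives
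$$\Ex_{x,j}\|\partial_jv(x)\|\le\gamma/2+2c^{-2}\cdot4\cdot c^2\gamma/16=\gamma.\eqno\Box$$

In the next theorem no bound is placed on $f$ itself. This is what allows us to apply it to H\"older embeddings.

\begin{theorem}\label{cube}
Suppose that $Y$ satisfies $({\rm ball})$. Given $k\ge2$ and $R,\varepsilon>0$, there is $\delta>0$ with the following property. Let $m\ge k$, and let $f:G_m\to Y$ be $\delta$-slow with $\|\partial_jf(x)\|\le R$ for all $x$ and $j$. Then there are $x\in G_m$ and distinct $j_1,\dots,j_k$ such that, for every $B\subseteq\{1,\dots,k\}$,
$$\Big\|f\Big(x+m\sum_{b\in B}e_{j_b}\Big)-f(x)-\sum_{b\in B}\partial_{j_b}f(x)\Big\|<\varepsilon.$$
\end{theorem}

{\bf Proof.} Let $\delta_0$ be given by Lemma~\ref{bounded} for $\gamma=\varepsilon/(4Rk^22^k)$, and put $\delta=R\delta_0/2$. For each $i$, the map $\partial_if/R$ is $\delta_0$-slow and takes values in $B_Y$. Hence
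\begin{equation}\label{second}
\Ex_{x,j}\|\partial_j\partial_if(x)\|\le R\gamma\qquad(1\le i\le n).
\end{equation}

Pick $x,j_1,\dots,j_k$ independently and uniformly. Write $h_B=m\sum_{b\in B}e_{j_b}$, and consider
$$\Sigma=\sum_{1\le a<b\le k}\ \sum_{B\subseteq\{1,\dots,k\}\setminus\{a,b\}}\|\partial_{j_a}\partial_{j_b}f(x+h_B)\|.$$
Fix one term, and condition on all the indices other than $j_a$. The point $x+h_B$ is then uniform and independent of $j_a$, so by (\ref{second}) the term has expectation at most $R\gamma$. Thus $\Ex\Sigma\le\varepsilon/4$, and $\Sigma\ge\varepsilon$ has probability at most $1/4$. Two of the indices coincide with probability at most $k^2/(2n)\le1/2$. We may therefore fix an outcome with distinct indices and $\Sigma<\varepsilon$.

Let $B=\{b_1<\dots<b_l\}$ and $B_t=\{b_1,\dots,b_t\}$, with $B_0=\emptyset$. Telescoping twice,
\begin{align*}
f(x+h_B)-f(x)-\sum_{b\in B}\partial_{j_b}f(x)
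&=\sum_{t=1}^l\big(\partial_{j_{b_t}}f(x+h_{B_{t-1}})-\partial_{j_{b_t}}f(x)\big)\\
&=\sum_{1\le t'<t\le l}\partial_{j_{b_{t'}}}\partial_{j_{b_t}}f(x+h_{B_{t'-1}}).
\end{align*}
The norms of the summands are distinct terms of $\Sigma$, which proves the theorem. \hfill$\Box$

\section{Linearization of H\"older($\alpha$) embeddings}

The following lemma is a variant of Krivine's theorem \cite{krivine} in which the exponent is prescribed. Its proof is the approximate eigenvector argument of \cite{lemberg}, with an explicit eigenvector.

\begin{lemma}\label{krivine}
Let $Y$ be a Banach space, $1<u<\infty$ and $c,C>0$. Suppose that for every $k$ there are $y_1,\dots,y_k\in Y$ with
$$c|B|^{1/u}\le\Big\|\sum_{b\in B}y_b\Big\|\le C|B|^{1/u}\qquad(B\subseteq\{1,\dots,k\}).$$
Then $u\in K(Y)$.
\end{lemma}

{\bf Proof.} Let $c_{00}(I)$ be the space of finitely supported real functions on $I$. Say that a seminorm $N$ on it {\it lives in} $Y$ if, for every finite $J\subseteq I$ and $\varepsilon>0$, there are vectors $z_i\in Y$ such that
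$$\Big|\,\Big\|\sum_{i\in J}a_iz_i\Big\|-N(a)\Big|\le\varepsilon\|a\|_1$$
for all $a$ supported in $J$. This property is preserved under composition with linear maps. It is also preserved under pointwise limits of seminorms bounded by a fixed multiple of $\|\cdot\|_1$, since such limits are uniform on compact subsets of $\R^J$. By (F1), it suffices to find a norm that lives in $Y$ and is equivalent to the $\ell_u$ norm. The $c_0$ norm will also do, since $c_0$ contains each $\ell_u^k$ with distortion at most $2$.

Apply the finite Ramsey theorem to the given vectors and pass to a limit, as in the construction of spreading models \cite{BS}. This produces a seminorm $N$ on $c_{00}(\mathbb Q)$ which lives in $Y$, satisfies
$$c|B|^{1/u}\le N(1_B)\le C|B|^{1/u}$$
for finite $B\subseteq\mathbb Q$, and is {\it spreading}: $N(a)$ is unchanged when the support of $a$ is moved by an increasing map.

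\medskip
{\it Claim.} Replacing a coordinate by $0$ does not increase $N$. Consequently $|a|\le|a'|$ implies $N(a)\le2N(a')$.

{\it Proof.} Write $a=a^0+\lambda1_{\{t\}}$ with $a^0(t)=0$. Take a set $B$ of $M$ rationals in an interval around $t$ that misses the support of $a^0$. By spreading and convexity, $N(a^0+\lambda1_B/M)\le N(a)$. Since $N(1_B/M)\le CM^{1/u-1}\to0$, we get $N(a^0)\le N(a)$. By convexity, multipliers with values in $[0,1]$ are contractions, and a multiplier with values in $[-1,1]$ is a difference of two of them. \hfill Claim $\Box$
\medskip

Put $\beta=2^{-1/u}$, and define
$$D_l=\{(2i+1)2^{-l-1}:0\le i<2^l\},\qquad d_l=\beta^l1_{D_l},\qquad w_L=\sum_{l=0}^{L-1}d_l.$$
The sets $D_l\subseteq(0,1)$ are disjoint and $c\le N(d_l)\le C$. By the Claim, $N(w_L)$ is nondecreasing in $L$.

{\sl Case 1.} $N(w_L)\le C'$ for all $L$. The Claim gives
$$c\max_l|a_l|\le N\Big(\sum_la_ld_l\Big)\le2C'\max_l|a_l|,$$
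so a norm equivalent to the $c_0$ norm lives in $Y$.

{\sl Case 2.} $N(w_L)\to\infty$. For $a\in c_{00}(\N)$ let
$$N_L(a)=N\Big(\sum_ia_iw_L(\,\cdot-i)\Big)\Big/N(w_L),$$
and let $N_\infty$ be the limit of the $N_L$ along a free ultrafilter. Then $N_\infty$ lives in $Y$, is spreading, equals $1$ on the unit vectors, and satisfies the Claim.

The vector $w_L'=\sum_{l<L}\beta^l1_{D_{l+1}}$ consists of two consecutive copies of $w_L$, one in $(0,1/2)$ and one in $(1/2,1)$. Moreover $\beta w_L'-w_L=d_L-d_0$. So if we {\it split} an entry $\lambda$ of $a$, replacing it by two adjacent entries $\beta\lambda,\beta\lambda$, then $N_L(a)$ changes by at most $2C|\lambda|/N(w_L)$. Hence splitting preserves $N_\infty$. It also preserves $\|\cdot\|_u$.

It follows that a string of $2^l$ ones has $N_\infty$-norm $2^{l/u}$. By the Claim, a string of $M$ ones has norm within a factor $2$ of $M^{1/u}$. If the nonzero entries of $a$ are integer powers of $\beta$, we can split until they are all equal, so $N_\infty(a)$ is within a factor $2$ of $\|a\|_u$. For general $a$, round each nonzero $|a_i|$ to a power of $\beta$ and use the Claim. Thus $N_\infty$ is equivalent to the $\ell_u$ norm. \hfill$\Box$

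\medskip
We can now prove the linearization theorem. Part (2) only assembles known results, and is included to cover all $r$.

\begin{theorem}\label{linear}
Let $Y$ be an infinite dimensional Banach space, $\alpha>0$ and $u=r/\alpha$.
\begin{enumerate}
\item[(1)] Suppose that $r>2$, and that $Y$ satisfies $({\rm ball})$ or is a separable Banach lattice. Then $L_r$ finitely H\"older($\alpha$) embeds into $Y$ if and only if $\alpha\le1$ and $u\in K(Y)$.
\item[(2)] Suppose that $r\le2$. Then $L_r$ finitely H\"older($\alpha$) embeds into $Y$ if and only if $\alpha\le1$ and $u\ge\tp(Y)$.
\end{enumerate}
\end{theorem}

{\bf Proof.} (1) The condition is sufficient by (F3). For the converse, assume that $L_r$ finitely H\"older($\alpha$) embeds into $Y$ with constant $A$. By (F4), $\alpha\le1$, so $u>2$. If $\ct(Y)=\infty$, then $u\in K(Y)$ by (F2). We may therefore assume that $Y$ satisfies $({\rm ball})$.

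Define $\sigma:G_m\to\ell_r^{2n}\subseteq L_r$ by
$$\sigma(x)=\big(\cos(\pi x_j/m),\ \sin(\pi x_j/m)\big)_{j=1}^n.$$
Let $T$ be a H\"older($\alpha$) embedding of the finite set $\sigma(G_m)$ into $Y$ with constant $A$, and put $f=T\circ\sigma$. For $\zeta\in\{-1,0,1\}^n$ we have $\|\sigma(x+\zeta)-\sigma(x)\|_r\le(2n)^{1/r}\pi/m$. So $f$ is $\delta_m$-slow, where
$$\delta_m=A\big(2^{1/r}\pi m^{2/r-1}\big)^\alpha.$$
Because $r>2$, we have $\delta_m\to0$.

Adding $me_j$ to $x$ negates the $j$-th pair of coordinates of $\sigma(x)$, and the $\ell_r$ norm of that pair lies in $[1/2,1]$. Hence, for $J\subseteq\{1,\dots,n\}$, the norm of $\sigma(x+m1_J)-\sigma(x)$ lies between $|J|^{1/r}$ and $2|J|^{1/r}$. This gives
$$A^{-1}|J|^{1/u}\le\|f(x+m1_J)-f(x)\|\le2A|J|^{1/u}.$$

Given $k\ge2$, apply Theorem~\ref{cube} with $R=2A$, $\varepsilon=1/(2A)$ and $m$ large. The vectors $y_b=\partial_{j_b}f(x)$ that it provides satisfy
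$$\frac1{2A}|B|^{1/u}\le\Big\|\sum_{b\in B}y_b\Big\|\le3A|B|^{1/u}\qquad(B\subseteq\{1,\dots,k\}).$$
By Lemma~\ref{krivine}, $u\in K(Y)$.

(2) Necessity is (F4). For sufficiency recall that $L_v$ embeds isometrically into $L_{\tp(Y)}$ when $\tp(Y)\le v\le2$, and that $\tp(Y)\in K(Y)$. If $u\le2$, use (F3) and take $v=u$. If $u>2$, compose the H\"older($r/2$) embedding of $L_r$ into $L_2$ with Schoenberg's H\"older($2/u$) embedding of $L_2$ into itself, and take $v=2$. The two classical embeddings used here can be found in \cite{BL}. \hfill$\Box$

\medskip
For an arbitrary source we obtain the following sharpening of the inequality $\ct(X)\le\ct(Y)$, which is proved in \cite{ding1} for targets of nontrivial type.

\begin{corollary}
Let $Y$ be as in Theorem~\ref{linear}(1), and suppose that an infinite dimensional Banach space $X$ finitely H\"older($\alpha$) embeds into $Y$. Then $r/\alpha\in K(Y)$ for every $r\in K(X)$ with $r>2$. In particular,
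$$\ct(X)\le\max\{2,\alpha\ct(Y)\}.$$
\end{corollary}

{\bf Proof.} For such $r$, the space $L_r$ finitely H\"older($\alpha$) embeds into $Y$, so Theorem~\ref{linear} applies. The inequality follows from (F2). \hfill$\Box$

\begin{remark}
Finite cotype cannot replace $({\rm ball})$ in Theorem~\ref{linear}. By \cite{free}, the Lipschitz-free space $Y$ over a snowflake of $c_0$ has finite cotype, so $K(Y)$ is bounded. Yet every $L_r$ finitely H\"older($\alpha$) embeds into $Y$, with the same $\alpha$ for all $r$.
\end{remark}

\section{Borel reducibility between the relations $F(L_r;p)$}

To make Theorem~\ref{linear} explicit we need to compute $K(Y)$. Let $S\subseteq[1,\infty)$ be compact and nonempty. Choose a sequence $(s_k)$ that is dense in $S$ and takes each of its values infinitely often, and put
$$Y_{S,q}=\Big(\bigoplus_kL_{s_k}\Big)_{\ell_q}.$$
This is a separable Banach lattice, isometric to $\ell_q(Y_{S,q})$, and $Y_{\{s\},q}=\ell_q(L_s)$. The next lemma belongs to the linear theory. For the case of one exponent see Raynaud \cite{raynaud1}; the use of sparse random sums goes back to \cite{rosenthal,JMST}.

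\begin{lemma}\label{spectrum}
For $u>2$, we have $u\in K(Y_{S,q})$ if and only if $u\in S\cup\{q\}$ or $q<u<\max S$.
\end{lemma}

{\bf Proof.} Write $Y=Y_{S,q}$. Clearly $q$ and all $s_k$ belong to the closed set $K(Y)$, so $S\cup\{q\}\subseteq K(Y)$.

Suppose that $q<u<s$, where $s$ is one of the $s_k$. Let $W_1,\dots,W_n$ be independent positive stable variables with $\Ex e^{-tW_j}=\exp(-t^{u/s})$. Then $\sum_j|a_j|^sW_j$ is distributed as $\|a\|_u^sW_1$, and $\Ex W_1^{q/s}<\infty$. So $a\mapsto(a_jW_j^{1/s})_j$ is a multiple of an isometry from $\ell_u^n$ into $L_q(\ell_s^n)$. Approximating by simple functions, we obtain almost isometric copies of $\ell_u^n$ in $\ell_q(\ell_s^n)\subseteq Y$. This proves sufficiency.

The space $Y$ has cotype $\max\{2,q,\max S\}$, which settles necessity for $u>q$. It remains to refute the assumption that $u\in K(Y)$, $2<u<q$ and $u\notin S$. Choose $a,b$ with
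$$2<a<u<b\le q,\qquad S\cap(a,b)=\emptyset.$$
Take $y_1,\dots,y_n\in Y$ with $\|\lambda\|_u\le\|\sum_j\lambda_jy_j\|\le2\|\lambda\|_u$ for all $\lambda\in\R^n$. Fix an integer $M$. Give each $j$ a uniform random label in $\{1,\dots,M\}$ and a random sign $\epsilon_j$, all independently. Let $\chi_j$ be the indicator that $j$ has label $1$, and put
$$Z=\sum_j\chi_j\epsilon_jy_j,\qquad V=\sum_j\epsilon_jy_j,\qquad t_k=\Big(\sum_j\|y_j(k)\|^b\Big)^{1/b},$$
where $y(k)$ is the component of $y$ in $L_{s_k}$. Below, the constants in $\lesssim$ do not depend on $k$, $n$ or $M$. We first show that
\begin{equation}\label{fibre}
\Ex\|Z(k)\|\lesssim M^{-1/a}\big(\Ex\|V(k)\|^q\big)^{1/q}+t_k.
\end{equation}

{\sl Case 1.} $s_k\le a$. Then $L_{s_k}$ has cotype $a$, with a constant depending only on $a$. Apply the cotype inequality to the $M$ partial sums of $V(k)$ determined by the labels. Each of them is distributed as $Z(k)$, so $M\,\Ex\|Z(k)\|^a\lesssim\Ex\|V(k)\|^a$. As $a<q$, this gives (\ref{fibre}).

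{\sl Case 2.} $s=s_k\ge b$. Applying Rosenthal's inequality \cite{rosenthal} pointwise and integrating, we get
$$\big(\Ex\|Z(k)\|^s\big)^{1/s}\lesssim M^{-1/2}\Big\|\Big(\sum_jy_j(k)^2\Big)^{1/2}\Big\|+\Big(\sum_j\|y_j(k)\|^s\Big)^{1/s}.$$
By Khintchine's inequality the norm of the square function is $\lesssim\Ex\|V(k)\|$. The last term is at most $t_k$, and $M^{-1/2}\le M^{-1/a}$. This gives (\ref{fibre}) again.

\medskip
The Hoffmann-J{\o}rgensen inequality \cite[Chapter 6]{LT} yields
$$\big(\Ex\|Z(k)\|^q\big)^{1/q}\lesssim\Ex\|Z(k)\|+\max_j\|y_j(k)\|\le\Ex\|Z(k)\|+t_k.$$
Combine this with (\ref{fibre}) and take $\ell_q$ norms in $k$. Since $b\le q$, Minkowski's inequality gives $\|(t_k)_k\|_q\le(\sum_j\|y_j\|^b)^{1/b}\le2n^{1/b}$. Therefore
$$\Ex\Big(\sum_j\chi_j\Big)^{1/u}\le\big(\Ex\|Z\|^q\big)^{1/q}\lesssim M^{-1/a}n^{1/u}+n^{1/b}.$$
Divide by $n^{1/u}$ and let $n\to\infty$. We obtain $M^{-1/u}\lesssim M^{-1/a}$, which fails for large $M$. \hfill$\Box$

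\medskip
Part (1) of the next corollary answers the question of Naor and Schechtman.

\begin{corollary}
Let $r>2$.
\begin{enumerate}
\item[(1)] $L_r$ admits a H\"older($\alpha$) embedding into $L_q$ if and only if $r\le q$ and $\alpha=r/q$. The same is true of finite H\"older($\alpha$) embeddability.
\item[(2)] For every nonempty compact $\Lambda\subseteq(0,1]$ there is a separable Banach lattice $Y$ such that $L_r$ finitely H\"older($\alpha$) embeds into $Y$ exactly for $\alpha\in\Lambda$.
\end{enumerate}
\end{corollary}

{\bf Proof.} Apply Theorem~\ref{linear} and Lemma~\ref{spectrum}. For (1), take $S=\{q\}$ and recall (F3). For (2), take $S=\{r/\alpha:\alpha\in\Lambda\}$ and $q=\max S$. \hfill$\Box$

\begin{theorem}\label{borel}
Let $Y\ne\{0\}$ be a separable Banach lattice, or a separable Banach space for which $\ell_q(Y)$ satisfies $({\rm ball})$. Put $u=rq/p$. The following are equivalent:
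\begin{enumerate}
\item[(a)] $F(L_r;p)\le_B E(Y;q)$.
\item[(b)] $F(L_r;p)\le_B F(Y;q)$.
\item[(c)] $p\le q$, and either $r>2$ and $u\in K(\ell_q(Y))$, or $r\le2$ and $u\ge\tp(\ell_q(Y))$.
\end{enumerate}
\end{theorem}

{\bf Proof.} By Theorem~\ref{ding}, both (a) and (b) say that $L_r$ finitely H\"older($p/q$) embeds into $\ell_q(Y)$. If $Y$ is a separable Banach lattice, so is $\ell_q(Y)$. Now apply Theorem~\ref{linear} with $\alpha=p/q$. \hfill$\Box$

\begin{corollary}\label{classification}
$F(L_r;p)\le_B F(L_s;q)$ if and only if $F(L_r;p)\le_B E(L_s;q)$, and these hold if and only if $p\le q$ and one of the following is true:
\begin{enumerate}
\item[(i)] $r\le2$ and $r/p\ge\min\{1,s/q,2/q\}$;
\item[(ii)] $r>2$ and $r/p\in\{1,s/q\}$;
\item[(iii)] $r>2$ and $1<r/p<s/q$.
\end{enumerate}
\end{corollary}

{\bf Proof.} In Theorem~\ref{borel}, use $\tp(\ell_q(L_s))=\min\{q,s,2\}$ and Lemma~\ref{spectrum} with $S=\{s\}$. \hfill$\Box$

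\begin{remark}
Since $F(L_r;p)\le_B E(L_r;p)$, these conditions are also necessary for $E(L_r;p)\le_B E(L_s;q)$. They are sufficient for it when $p\le q$ and $r/p=s/q$, by (F3) and \cite[Theorem 1.1]{ding1}. We do not claim sufficiency in general, as that requires embeddings of the whole of $L_r$.
\end{remark}

For a fixed $r\le2$, Corollary~\ref{classification} shows that the relations $F(L_r;p)$ increase with $p$, like those of Dougherty and Hjorth. Beyond $r=2$ this monotonicity is lost.

\begin{corollary}
Let $r>2$.
\begin{enumerate}
\item[(1)] $E(\ell_r;p)\le_B E(\ell_r;q)$ if and only if $p=q$ or $p=r<q$.
\item[(2)] The relations $E(L_r;p)$ with $p\ne r$ are pairwise incomparable under $\le_B$.
\item[(3)] If $P\subseteq[r,q]$ is compact and contains $r$, then there is a separable Banach lattice $Y$ such that $F(L_r;p)\le_B E(Y;q)$ exactly for $p\in P$.
\end{enumerate}
\end{corollary}

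{\bf Proof.} By Corollary~\ref{classification}, $F(L_r;p)\le_B E(L_r;q)$ forces $p=q$ or $p=r<q$. This proves (2). It also proves necessity in (1), because $F(L_r;p)\le_B E(\ell_r;p)$ by Theorem~\ref{ding}, and $E(\ell_r;q)\le_B E(L_r;q)$. For $r<q$, listing the coordinates and applying \cite{DH} gives
$$E(\ell_r;r)\le_B\R^\N/\ell_r\le_B\R^\N/\ell_q\le_B E(\ell_r;q),$$
which completes (1). For (3), take $Y=Y_{S,q}$ with $S=\{rq/p:p\in P\}$. Then $\max S=q$, and Theorem~\ref{borel} and Lemma~\ref{spectrum} apply. \hfill$\Box$

\end{document}
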